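\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Set}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gnmp}{\mathcal{G}(n,m,p)}
\newcommand{\Bin}[2]{\mathrm{Bin}\left(#1,#2\right)}
\newcommand{\Pra}[1]{\Pr\left\{#1\right\}}
\newcommand{\END}{\mathrm{END}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title{A short proof that HAM finds Hamilton cycles\\ in random intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rybarczyk proved that the rotation--extension algorithm HAM of Bollob\'as, Fenner and Frieze is unlikely to fail on the random intersection graph $\Gnmp$, unless the graph has a vertex of degree less than two. We give a short, self-contained proof which covers the whole range of parameters at once. We count the vertex--feature pairs whose addition or removal changes the outcome of the algorithm. Their expected number is small, because a run of HAM depends on few edges, while an unsuccessful run produces many of them. The theorem then follows from Markov's inequality.
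\end{abstract}

\section{Introduction}

Random intersection graphs were introduced by \cite{KSS}. They model networks in which links arise from shared features. The graph $\Gnmp$ is built from a set $\V$ of $n$ vertices and a set $\W$ of $m=m(n)$ features. Every vertex chooses every feature with probability $p=p(n)\in(0,1)$, all $nm$ choices being independent. Two vertices are adjacent when they have chosen a common feature.

Thresholds for Hamiltonicity of $\Gnmp$ were studied by \cite{ES} and \cite{Ryb11}, and algorithms for some ranges of the parameters were given by \cite{RS}. Further references may be found in \cite{Frieze}. \cite{Ryb18} showed that algorithm HAM of \cite{BFF} works on $\Gnmp$ as soon as the minimum degree is at least two. Her proof, the only one we know of, divides the vertices into small and large ones and establishes expansion in three separate cases. It then deletes a random set of vertex--feature pairs and shows that, with a probability which is not too small, both the expansion and the run of HAM survive. For $m<n^{24/25}$ the definitions and the lemmas have to be adjusted.

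Here we prove the same theorem by a shorter route, based on two changes. First, we alter just one vertex--feature pair at a time, and the altered graph is not required to have any property. This replaces the deletable sets and the coupling by a bound on one expectation. Second, we ask for expansion only from sets which are connected in the square of the graph, since rotations produce no others. One tail estimate handles these sets for all $m$. We therefore need no small and large vertices, and no upper bounds on degrees or on the sizes of cliques.

Several ingredients are borrowed. Lemma~\ref{LemEND} is the argument of \cite{Posa}, with the number of rotations controlled as in \cite{BFF}. The observation that a run of HAM is determined by few edges is also due to \cite{BFF}. Our count may be seen as a one-edge version of the colouring argument of \cite{FF}, phrased in terms of the pivotal edges of the Margulis--Russo formula \citep{Russo}. From \cite{Ryb18} we take the parameter $d_0$, property {\bf P3} below, and the idea of closing a cycle by giving one end of a path a feature of the other end.

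Limits and the symbols $o(\cdot)$, $O(\cdot)$ refer to $n\to\infty$, and inequalities are claimed only for large~$n$. An event holds \emph{with high probability} if its probability tends to one. We write $\Bin{n}{p}$ for the binomial distribution and $\delta(\G)$ for the minimum degree of a graph $\G$.

\section{Main result}

We begin by recalling the algorithm. Let $Q=(u_1,\ldots,u_k)$ be a path and let $\{u_k,u_i\}$ be an edge, where $2\le i\le k-2$. The corresponding \emph{rotation} with fixed end $u_1$ turns $Q$ into
\[
(u_1,\ldots,u_i,u_k,u_{k-1},\ldots,u_{i+1}).
\]
A \emph{simple extension} of $Q$ adds an edge from one of its ends to a vertex outside $Q$. A \emph{cycle extension} adds the edge $\{u_1,u_k\}$, adds an edge from the resulting cycle to a vertex outside it, and removes an adjacent edge of the cycle so as to leave a longer path.

HAM takes a graph $\G$ on the ordered set $\V$ and a number $d$, which determines
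\[
T=\left\lceil\frac{\ln n}{\ln d-\ln\ln d}\right\rceil+1 .
\]
On $\Gnmp$ it is run with $d=nmp^2$. It works in stages, and the first stage starts from the path consisting of the first vertex. In a stage starting from a path $P$, it goes in breadth-first order through the paths obtained from $P$ by at most $2T$ rotations, at either end, breaking ties by means of the order of $\V$. It continues until it meets a path which can be extended or closed to a Hamilton cycle. In the first case the extended path starts the next stage, and in the second case HAM terminates successfully.

The following way of saying this will be convenient. A \emph{move from $P$} is a sequence of at most $2T$ rotations followed by a simple extension, a cycle extension, or the closing of a Hamilton cycle, all performed in the complete graph on $\V$. A move adds at most $2T+2$ edges, and it is \emph{available} in $\G$ if these are edges of $\G$. The breadth-first search ranks the moves from $P$ by their number of rotations and then lexicographically. Thus HAM obeys the following rule, which we apply to every graph on $\V$, whatever its minimum degree.
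\begin{itemize}
\item[{\bf H}] The moves from $P$ are ranked in an order which does not depend on $\G$, and HAM makes the first available one. If none is available, HAM \emph{terminates unsuccessfully at $P$}.
\end{itemize}

\begin{thm}[\citealp{Ryb18}]\label{ThmMain}
If $\ln n=o(m)$ and $mp^2\le 1$, then
\[
\lim_{n\to\infty}\Pra{\{\delta(\Gnmp)\ge 2\}\cap\{\text{HAM terminates unsuccessfully on }\Gnmp\}}=0 .
\]
\end{thm}

\begin{rem}
We keep the assumption $mp^2\le1$ from the original statement, but our proof of Theorem~\ref{ThmMain} does not use it.
\end{rem}

\begin{rem}\label{RemT}
The exact limit on the number of rotations is immaterial. Raising it, say to $2T+1$, does not alter a successful run, since the new moves are ranked last. In the other direction, the term $+1$ in the definition of $T$ may be dropped. This is not needed for Theorem~\ref{ThmMain} and is checked in the Appendix.
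\end{rem}

Section~\ref{SecFacts} collects notation and elementary estimates, from which we derive the required properties of $\Gnmp$ in Section~\ref{SecProperties}. Section~\ref{SecPivotal} contains two lemmas about the algorithm. They are combined in Section~\ref{SecProof} to prove Theorem~\ref{ThmMain}.

\section{Notation and basic facts}\label{SecFacts}

Let $\G=\Gnmp$, and let $\B$ be the bipartite graph on $\V\cup\W$ which joins each vertex to the features it has chosen. For $\Set\subseteq\V$, let $\W(\Set)$ be the set of features chosen by at least one vertex of $\Set$, and let $\N(\Set)$ be the set of vertices outside $\Set$ with a neighbour in $\Set$. The sizes of these sets are denoted by $W(\Set)$ and $N(\Set)$. Put $q=1-p$. If $|\Set|=s$, then
\begin{equation}\label{EqLaws}
W(\Set)\sim\Bin{m}{1-q^s}\quad\text{and, given }W(\Set),\quad N(\Set)\sim\Bin{n-s}{1-q^{W(\Set)}}.
\end{equation}
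Let $d_0=mp(1-q^{n-1})$. Since $\frac12\min\{np,1\}\le 1-q^{n-1}\le\min\{np,1\}$, we have
\begin{equation}\label{Eqd}
d_0\le mp\min\{np,1\}\qquad\text{and}\qquad d_0\le d\le 2d_0\max\{np,1\}.
\end{equation}

Two given disjoint sets of vertices, of sizes $1\le s\le s'$, have no edge between them with probability
\begin{equation}\label{EqNoEdge}
q^{sm}\left(1+q^{s'-s}(1-q^s)\right)^m\le\exp\left(-smp(1-q^{s'-s})\right)\le\exp\left(-d_0s\,\frac{s'-s}{n}\right).
\end{equation}
Indeed, a feature misses at least one of the two sets with probability $q^s+q^{s'}(1-q^s)$. The first inequality uses $1-q^s\le sp$, and the second uses the concavity of $j\mapsto1-q^j$.

A routine second moment calculation disposes of small values of $d_0$.

\begin{lem}\label{LemIsolated}
If $\ln n=o(m)$ and $d_0\le0.9\ln n$, then with high probability $\G$ has an isolated vertex.
\end{lem}

\begin{proof}
Let $a=d_0/m=o(1)$. A vertex is isolated with probability $\pi=(1-a)^m\ge n^{-0.9-o(1)}$, so $n\pi\to\infty$. We have $1-a=q+pq^{n-1}$ and $a\ge(n-1)p^2q^{n-1}$. Hence two given vertices are both isolated with probability
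\[
(q^2+2pq^{n-1})^m\le\left((1-a)^2+2p^2q^{n-1}\right)^m\le\pi^2e^{O(d_0/n)}=(1+o(1))\pi^2 .
\]
The claim follows from Chebyshev's inequality.
\end{proof}

By treating separately the values of $n$ covered by Lemma~\ref{LemIsolated}, we may assume from now on that
\[
d_0\ge0.9\ln n .
\]
In particular $mp\to\infty$ and $d\to\infty$. We will use the following form of Chernoff's bound.

\begin{lem}\label{LemTail}
If $X\sim\Bin{M}{1-q^k}$, where $k\ge0$, then
\[
\Pra{X<0.01M\min\{kp,1\}}\le\Pra{X=0}^{0.91}\le e^{-0.91Mkp}.
\]
\end{lem}

\begin{proof}
Write $q^k=e^{-y}$, so that $y\ge kp$ and $\Pra{X=0}=e^{-My}$. For $\theta=3+y$ we have
\[
\E e^{-\theta X}=e^{-My}\left(1+(1-e^{-y})e^{-3}\right)^M\le e^{-0.95My}.
\]
As $\theta\min\{kp,1\}\le4y$, Markov's inequality bounds the probability by $e^{0.04My-0.95My}$.
\end{proof}

For instance, by \eqref{EqLaws} and Lemma~\ref{LemTail}, a vertex which has chosen some feature has degree below $0.01(n-1)p$ with probability at most $e^{-0.91(n-1)p}$. So if $np\ge2\ln n$, then with high probability
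\begin{equation}\label{EqDegree}
\text{every vertex is isolated or has degree at least }np/200 .
\end{equation}

Finally, we need the inequality of \cite{Harris}: if an event $A$ is preserved by adding edges to $\B$, and an event $A'$ is preserved by removing edges, then $\Pra{A\cap A'}\le\Pra{A}\Pra{A'}$.

\section{Graph properties}\label{SecProperties}

Let $b=10^{-4}$. We call a set $\Set\subseteq\V$ \emph{poor} if
\[
|\Set|+N(\Set)<b\min\{d|\Set|,n\}.
\]
We call it \emph{linked} if it can be ordered so that each vertex but the first is at distance at most $2$ in $\G$ from an earlier one. The analysis of HAM rests on the following properties.
\begin{itemize}
\item[{\bf P0}] $\delta(\G)\ge2$.
\item[{\bf P1}] No linked set with at least $\delta(\G)$ vertices is poor.
\item[{\bf P2}] $\G$ is connected.
\item[{\bf P3}] $W(\Set)\ge b^2d_0/p$ for all $\Set\subseteq\V$ with $|\Set|\ge bn/100$.
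\end{itemize}

\begin{lem}\label{LemPoor}
A given set $\Set$ of $s\ge 1$ vertices is poor with probability at most $2e^{-0.9d_0s}$.
\end{lem}

\begin{proof}
We may assume that $s<bn$, as larger sets are never poor. If
\[
W(\Set)\ge0.01m\min\{sp,1\}\qquad\text{and}\qquad N(\Set)\ge0.01(n-s)\min\{W(\Set)p,1\},
\]
then $s+N(\Set)\ge0.01n\min\{W(\Set)p,1\}\ge b\min\{ds,n\}$, because $mp\ge1$. So it is enough to bound the probability that one of the two inequalities fails.

Let $\rho=\Pra{N(\Set)=0}$. By \eqref{EqLaws} and Lemma~\ref{LemTail}, the first one fails with probability at most $\Pra{W(\Set)=0}^{0.91}\le\rho^{0.91}$. By the same lemma and Jensen's inequality, the second one fails with probability at most
\[
\E\left[\Pra{N(\Set)=0\mid W(\Set)}^{0.91}\right]\le\rho^{0.91}.
\]
Finally, \eqref{EqNoEdge} with $s'=n-s$ gives $\rho\le e^{-(1-2b)d_0s}$.
\end{proof}

\begin{lem}\label{LemProperties}
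With high probability, if $\G$ has property {\bf P0}, then it has properties {\bf P1}--{\bf P3}.
\end{lem}

\begin{proof}
\noindent{\bf P1.} Let $L_s$ be the expected number of linked sets of size $s$. We first show that
\begin{equation}\label{EqLinked}
L_s\le n(20sd^2)^{s-1}.
\end{equation}
Given a linked set, ordered as $x_1,\ldots,x_s$, grow a tree in $\B$ from $x_1$ by adding, for $i=2,\ldots,s$, a shortest path from $x_i$ to the current tree. The sequence of these paths determines the set, so we count such sequences. There are $n$ choices for $x_1$. Each path has length $\ell\le4$ and ends at one of at most $4s$ nodes of the current tree. For $\ell=0,1,2,3,4$, the number of choices of its $\ell$ new nodes times the probability $p^\ell$ of its new edges is at most $1$, $np$, $d$, $npd$, $d^2$, respectively. None of these five numbers exceeds $d^2$, and \eqref{EqLinked} follows.

We claim that, for an absolute constant $C$ and all sizes $s$ which have to be considered,
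\begin{equation}\label{EqCount}
L_s\le(Cd_0^2n^{4/5})^s .
\end{equation}
For $s\ge n^{1/5}$ this is clear, since $L_s\le\binom ns\le(en/s)^s$. By {\bf P0} and \eqref{EqDegree}, smaller sizes have to be considered only when $s\ge2$ and $np\le200n^{1/5}$. Then $d\le400d_0n^{1/5}$ by \eqref{Eqd}, so \eqref{EqLinked} gives $L_s\le n(Cd_0^2n^{3/5})^{s-1}$. This implies \eqref{EqCount}, because $1+\frac35(s-1)\le\frac45s$ for $s\ge2$.

A linked set stays linked when edges are added to $\B$, and a poor set stays poor when edges are removed. By Harris's inequality and Lemma~\ref{LemPoor}, the expected number of poor linked sets of these sizes is therefore at most
\[
\sum_{s\ge2}2\left(Cd_0^2n^{4/5}e^{-0.9d_0}\right)^s=o(1),
\]
where we used $n^{4/5}\le e^{8d_0/9}$.

\smallskip
\noindent{\bf P2.} A component $\K$ is linked, has more than $\delta(\G)$ vertices, and satisfies $N(\K)=0$. As $bd>1$, property {\bf P1} gives $|\K|\ge bn$. So if {\bf P1} holds and $\G$ is disconnected, there are disjoint sets of sizes $\lceil bn\rceil$ and $\lceil n/2\rceil$ with no edge between them. By \eqref{EqNoEdge}, this has probability at most $4^ne^{-bnd_0/3}=o(1)$.

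\smallskip
\noindent{\bf P3.} For $s\ge bn/100$ we have $0.01m\min\{sp,1\}\ge b^2d_0/p$ by \eqref{Eqd}. Hence, by \eqref{EqLaws} and Lemma~\ref{LemTail}, property {\bf P3} fails with probability at most $2^ne^{-0.0091bnmp}=o(1)$.
\end{proof}

\section{Pivotal pairs and rotations}\label{SecPivotal}

Let $\Phi(\B)$ be the path at which HAM terminates unsuccessfully on the intersection graph defined by $\B$. If HAM succeeds, put $\Phi(\B)=\ast$. For $v\in\V$ and $w\in\W$, the pair $e=\{v,w\}$ is \emph{pivotal} if
\[
\Phi(\B+e)\ne\Phi(\B-e).
\]
Here $e$ may or may not be an edge of $\B$. Let $Z$ be the number of pivotal pairs.

\begin{lem}\label{LemPivotal}
$\E Z\le4n(T+1)/p$.
\end{lem}

\begin{proof}
HAM makes at most $n$ moves on $\G$, and together they add at most $n(2T+2)$ edges. For each of these edges choose a common feature of its ends, and mark the two edges of $\B$ which join this feature to them. Suppose that an unmarked edge is removed from $\B$. Every move that was made stays available, and no move becomes available. By {\bf H} and induction on the stages, HAM makes the same moves as before, and $\Phi$ does not change.

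Thus at most $4n(T+1)$ pivotal pairs are edges of $\B$. The event that $e$ is pivotal is independent of the event that $e$ is an edge of $\B$, so the expected number of such pairs equals $p\,\E Z$.
\end{proof}

For a path $Q$ in $\G$ with an end $u$, let $\END(Q,u)$ be the set of the other ends of the paths obtained from $Q$ by at most $T$ rotations in $\G$ with fixed end $u$.

\begin{lem}\label{LemEND}
Suppose that $\G$ has properties {\bf P0}--{\bf P2} and that HAM terminates unsuccessfully at~$P$. If $Q$ is obtained from $P$ by at most $T$ rotations in $\G$, and $u$ is an end of $Q$, then $|\END(Q,u)|\ge bn/100$.
\end{lem}

\begin{proof}
For $0\le t\le T$, let $\Set_t$ be the set of the other ends of the paths obtained from $Q$ by at most $t$ rotations with fixed end $u$. Let $t<T$, and let $R$ be such a path, directed from $u$ to $x\in\Set_t$. No move from $P$ is available, so all neighbours of $x$ lie on $R$. In particular, by {\bf P0}, $R$ has at least three vertices. Moreover $x$ is not adjacent to $u$, since by {\bf P2} the resulting cycle would be Hamiltonian or would allow a cycle extension. Consequently,
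\begin{equation}\label{EqSuccessor}
\text{the successor on $R$ of every neighbour of $x$ belongs to $\Set_{t+1}$.}
\end{equation}
This gives $|\Set_1|\ge\delta(\G)$. Every vertex of $\Set_{t+1}\setminus\Set_t$ arises as such a successor, so all the sets $\Set_t$ are linked.

Next we show that every $y\in\N(\Set_t)$ lies next to a vertex of $\Set_{t+1}$ on $Q$. Take a neighbour $x\in\Set_t$ of $y$ and a path $R$ as above. Since $y\ne u$ and $y\notin\Set_0$, there are two edges of $Q$ at $y$. If both belong to $R$, the claim follows from \eqref{EqSuccessor}. Otherwise one of them was removed by a rotation on the way from $Q$ to $R$. The edge removed by a rotation contains the new end, which is in $\Set_t$ and so differs from $y$. The claim follows again.

Therefore $|\Set_t|+N(\Set_t)\le3|\Set_{t+1}|$, and {\bf P1} gives $|\Set_{t+1}|\ge\frac b3\min\{d|\Set_t|,n\}$ for $1\le t<T$. By induction,
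\begin{equation}\label{EqGrowth}
|\END(Q,u)|=|\Set_T|\ge\min\left\{\delta(\G)\,(bd/3)^{T-1},\ bn/3\right\}.
\end{equation}
It remains to note that $(bd/3)^{T-1}\ge(d/\ln d)^{T-1}\ge n$ by the definition of $T$.
\end{proof}

\section{Probability that HAM fails}\label{SecProof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Suppose that $\G$ has properties {\bf P0}--{\bf P3} and that HAM terminates unsuccessfully at a path $P$. Let $u$ be an end of $P$. For each $x\in\END(P,u)$ fix a path $Q_x$ with end $x$, obtained from $P$ by at most $T$ rotations. We claim that $e=\{x,w\}$ is pivotal whenever
\[
x\in\END(P,u)\qquad\text{and}\qquad w\in\W(\END(Q_x,x)).
\]
Indeed, $w$ was chosen by some $y\in\END(Q_x,x)$, and at most $2T$ rotations turn $P$ into a path with ends $x$ and $y$. Adding $e$ to $\B$ makes $x$ and $y$ adjacent and closes this path to a cycle. By {\bf P2}, the cycle is Hamiltonian or allows a cycle extension. Thus a move from $P$ becomes available, and $\Phi(\B+e)\ne P=\Phi(\B)$. It follows that $\B=\B-e$ and that $e$ is pivotal.

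Lemma~\ref{LemEND} and {\bf P3} now give
\[
Z\ge\frac{bn}{100}\cdot\frac{b^2d_0}{p}.
\]
By Lemma~\ref{LemPivotal} and Markov's inequality, this happens with probability at most
\[
\frac{400(T+1)}{b^3d_0}=O\left(\frac1{\ln\ln n}\right),
\]
since $d\ge d_0\ge0.9\ln n$ and hence $T=O(\ln n/\ln\ln n)$. Together with Lemma~\ref{LemProperties}, this proves the theorem.
\end{proof}

\section*{Appendix}

We verify the claim of Remark~\ref{RemT} that Theorem~\ref{ThmMain} also holds with $T=\lceil\ln n/(\ln d-\ln\ln d)\rceil$. Only the last line of the proof of Lemma~\ref{LemEND} is affected. Here we use $mp^2\le1$, that is, $d\le n$, which gives $T\ge2$.

With high probability {\bf P0} implies $\delta(\G)\ge d/(8\ln^2n)$. Indeed, if $d_0\ge2\ln n$, then by Lemma~\ref{LemPoor} with high probability no single vertex forms a poor set, so $\delta(\G)\ge bd-1$. Otherwise $d\le4\max\{np,1\}\ln n$ by \eqref{Eqd}. The bound is then trivial for $np<2\ln n$, and it follows from \eqref{EqDegree} for $np\ge2\ln n$.

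Since $d^T\ge n(\ln d)^T$ and $T\ge\ln n/\ln d$, the first term in \eqref{EqGrowth} is now at least
\[
\frac{bn}{24}\left(\frac{b\ln d}{3}\right)^{T-2}\left(\frac{\ln d}{\ln n}\right)^2\ge\frac{bn}{24}\cdot\frac{3^{T-2}}{T^2}\ge\frac{bn}{96},
\]
which is enough for Lemma~\ref{LemEND}.

\begin{thebibliography}{99}

\bibitem[Bollob\'as et~al.(1987)]{BFF}
B.~Bollob\'as, T.~I. Fenner, and A.~M. Frieze.
An algorithm for finding Hamilton paths and cycles in random graphs.
\emph{Combinatorica}, 7(4):327--341, 1987.

\bibitem[Efthymiou and Spirakis(2005)]{ES}
C.~Efthymiou and P.~G. Spirakis.
On the existence of Hamiltonian cycles in random intersection graphs.
In \emph{Automata, Languages and Programming (ICALP 2005)}. Springer, 2005.

\bibitem[Fenner and Frieze(1983)]{FF}
T.~I. Fenner and A.~M. Frieze.
On the existence of Hamiltonian cycles in a class of random graphs.
\emph{Discrete Mathematics}, 45:301--305, 1983.

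\bibitem[Frieze(2019)]{Frieze}
A.~Frieze.
Hamilton cycles in random graphs: a bibliography.
arXiv:1901.07139, 2019.

\bibitem[Harris(1960)]{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem[Karo\'nski et~al.(1999)]{KSS}
M.~Karo\'nski, E.~R. Scheinerman, and K.~B. Singer-Cohen.
On random intersection graphs: the subgraph problem.
\emph{Combinatorics, Probability and Computing}, 8:131--159, 1999.

\bibitem[P\'osa(1976)]{Posa}
L.~P\'osa.
Hamiltonian circuits in random graphs.
\emph{Discrete Mathematics}, 14:359--364, 1976.

\bibitem[Raptopoulos and Spirakis(2005)]{RS}
C.~Raptopoulos and P.~Spirakis.
Simple and efficient greedy algorithms for Hamilton cycles in random intersection graphs.
In \emph{Algorithms and Computation (ISAAC 2005)}. Springer, 2005.

\bibitem[Russo(1981)]{Russo}
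L.~Russo.
On the critical percolation probabilities.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 56:229--237, 1981.

\bibitem[Rybarczyk(2011)]{Ryb11}
K.~Rybarczyk.
Sharp threshold functions for random intersection graphs via a coupling method.
\emph{Electronic Journal of Combinatorics}, 18(1), P36, 2011.

\bibitem[Rybarczyk(2018)]{Ryb18}
K.~Rybarczyk.
Finding Hamilton cycles in random intersection graphs.
\emph{Discrete Mathematics and Theoretical Computer Science}, 20(1), \#8, 2018. arXiv:1702.03667.

\end{thebibliography}

\end{document}
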